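\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\alg}[1]{\textsf{#1}}

\begin{document}

\title{Online Algorithms for\\ Weighted Matching with Preemption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weighted edges arrive one at a time, and an algorithm maintains a matching. It may discard edges, but it can never recall them. We determine the optimal competitive ratio for fractional matchings, and for $b$-matchings as the capacities grow. In graphs it is $2.678\ldots$, and in hypergraphs of rank $p$ it is the root $c>1$ of $c=1+\ln(pc)$. The lower bound holds for randomized algorithms and for every capacity. Hence weights make preemptive matching strictly harder, which is not the case in the semi-streaming model. For ordinary matchings we also give a randomized $4.72$-competitive algorithm. The optimal randomized ratio, previously known to lie in $[2,\,5.357]$, therefore lies in $[2.678,\,4.72]$.
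\end{abstract}

\section{Introduction}

Let $(V,E)$ be a hypergraph of \emph{rank} $p$, meaning that every edge has at most $p$ vertices, and let $w:E\to\mathbb{R}_{\ge0}$ be a weight function. Give each vertex $v$ a positive integer capacity $b_v$, and let $b=\min_v b_v$. A set $S\subseteq E$ is a \emph{$b$-matching} if each $v$ lies in at most $b_v$ edges of $S$. Matchings in graphs are the case $p=2$ with unit capacities.

In the \emph{online preemptive} model, also called edge arrival with free disposal, an adversary reveals the edges one by one. The algorithm must hold a $b$-matching at all times. It may add an edge only when that edge arrives, and it may delete edges whenever it likes. In the \emph{fractional} version it holds a vector $y\ge0$ with $\sum_{e\ni v}y_e\le1$ for all $v$. The coordinate $y_e$ is set when $e$ arrives and can only decrease afterwards. An algorithm is \emph{$c$-competitive} if, on every fixed input, the expected weight of its final solution is at least $\OPT/c$.

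Deterministic algorithms for matchings are fully understood. McGregor \cite{McG05} obtained the ratio $3+2\sqrt2\approx5.828$, and Badanidiyuru \cite{Bad11} proved it optimal. Much less is known once an algorithm can hedge, whether by randomizing, by splitting edges, or by using large capacities. Epstein, Levin, Segev and Weimann \cite{ELSW13} gave a randomized algorithm with ratio about $5.356$, and to our knowledge this has not been improved. The known lower bounds for general randomized algorithms come from unweighted instances. They recently reached $2$, in the work of Assadi, Jiang and Xiang \cite{AJX26b}, and unweighted instances can give no more because greedy is $2$-competitive on them. In the semi-streaming model, weights cost essentially nothing: Paz and Schwartzman \cite{PS17} achieve $2+\epsilon$. This leaves two questions. Do weights cost anything online? If so, what is the right constant?

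\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
problem & previous bounds & this paper\\
\hline
matching, deterministic & $5.828$, tight \cite{McG05,Bad11} & \\
\hline
matching, randomized & $\ge2$ \cite{AJX26b}, $\ \le5.357$ \cite{ELSW13} & $\ge2.678$, $\ \le4.72$\\
\hline
fractional matching & $\le5.357$ \cite{ELSW13} & $c_2=2.678\ldots$, tight\\
\hline
bipartite $b$-matching, $b\to\infty$ & $\le5.829$ \cite{Bad11} & $c_2$, tight\\
\hline
rank $p$, fractional & $\le(1+o(1))\ln p$ \cite{TU24} & $c_p$, tight\\
\hline
rank $p$, $b$-matching, $b\to\infty$ & $\le4p$ \cite{CGQ15} & $c_p$, tight\\
\hline
\end{tabular}
\caption{Competitive ratios for weighted edges with preemption. The tight bounds in the last column are approached by deterministic algorithms and cannot be beaten by randomized ones.}
\label{tab:results}
\end{table}

\paragraph{Our results.}
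For $p\ge2$, let $c_p$ be the unique root $c>1$ of
\[
c=1+\ln(pc).
\]
Thus $c_2=2.678\ldots$, $c_3=3.289\ldots$, and $c_p=\ln p+\ln\ln p+O(1)$.

\begin{theorem}\label{thm:main}
Fix $p\ge2$ and consider online preemptive weighted matching in hypergraphs of rank $p$.
\begin{enumerate}
\item[(a)] There is a deterministic algorithm for $b$-matching with ratio $c_p+O(1/b)$ as $b\to\infty$. For every $\epsilon>0$ there is a deterministic fractional algorithm with ratio $c_p+\epsilon$.
\item[(b)] No randomized algorithm has ratio less than $c_p$, either for fractional matching or for $b$-matching with any uniform capacity $b\ge1$. This holds even for simple $p$-partite $p$-uniform hypergraphs.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:integral}
There is a randomized $4.72$-competitive online preemptive algorithm for weighted matching in general graphs.
\end{theorem}

Theorem~\ref{thm:main} settles the fractional and large-capacity problems for every rank. For unit capacities it shows that weights do matter, already in bipartite graphs. We do not determine the randomized ratio for unit capacities. There we improve both bounds, and a gap remains. Table~\ref{tab:results} compares the results with earlier work.

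\paragraph{A brief overview of techniques.}
Our algorithms resemble the \alg{Streaming-Greedy} algorithm of Chekuri, Gupta and Quanrud \cite{CGQ15} for submodular maximization, which builds on the exchange algorithms of \cite{FKMSZ05,McG05,Bad11,CK15}. It splits the value of a solution into \emph{incremental values}, one for each element. A newcomer is admitted if it beats a marked-up sum of the values it would displace. In the analysis, a deleted element leaves behind an \emph{exit value}, which continues to account for the elements that it caused to be rejected. The gains from the exchanges pay for all the exit values.

In our algorithms, each vertex keeps a \emph{ledger} of edge weights, in which an edge deleted at some other vertex stays behind, much like an exit value. The price of the vertex weights each entry by its incremental value in the ledger. With one entry per vertex we recover the known deterministic ratios. With many entries the markup can depend on the rank of an entry, and geometric markups give Theorem~\ref{thm:main}(a). This form of price is not new. It goes back to Feldman et al.\ \cite{FKMMP09} and Devanur et al.\ \cite{DHKMY13} for one-sided arrivals, and close variants are used by Ekbatani, Feng and Niazadeh \cite{EFN23} for buyback and by Tr\"obst and Udwani \cite{TU24} for hyperedges. Part (a) is a short calculation from these ideas, and the main point is that its constant is optimal.

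For Theorem~\ref{thm:integral} the entries of a ledger belong to different matchings, one of which is chosen at random. The difficulty is that the two ends of an edge may be cheap in different matchings. We pair ranks at the two ends by a pigeonhole argument, and we cap the growth of the markups so that the pairing can be averaged over a range of ranks.

The analysis of part (a) is wasteful when one edge is overwritten in two ledgers. Our lower bound is designed so that this does not happen. Its skeleton comes from the blueprints of Assadi, Jiang and Xiang \cite{AJX26a,AJX26b}: a gradually revealed secret drives a random walk at each vertex, edges are attached at running maxima, and a typical edge joins two mirror-image walks. We let the walks run over many scales, make the weight of an edge proportional to the current maximum, and extend mirroring to $p$ walks. A vertex-cover bound on the algorithm, as in the unweighted case, would also bound algorithms that never have to discard an edge. We use a martingale instead, which charges an algorithm for holding an edge while the fate of that edge is still unknown.

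\paragraph{Related work.}
For unweighted preemptive matching, the lower bound of $1+\ln2$ in \cite{ELSW13} was raised in a sequence of papers, which is surveyed in \cite{AJX26b}. Without preemption, the optimality of greedy is due to Gamlath et al.\ \cite{GKMSW19}. Chiplunkar, Tirodkar and Vishwanathan \cite{CTV15} prove lower bounds for a restricted class of ``local'' randomized algorithms with weights. Maintaining several matchings and playing a random one is a standard device \cite{CTV15,BST19}.

When one side of a bipartite graph is offline and capacities are large, the optimal ratio with free disposal is $e/(e-1)$ \cite{FKMMP09}. Theorem~\ref{thm:main} is the counterpart of that result for edge arrivals. The constant $c_p$ has appeared before, as the optimal randomized ratio for the single-item buyback problem with buyback factor $p-1$ \cite{BK09}. The ratio of \cite{ELSW13} equals $2c_2$.

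\paragraph{Paper organization.}
Section~\ref{sec:prelim} defines ledgers and their prices. Section~\ref{sec:greedy} proves Theorem~\ref{thm:main}(a) and extends the algorithm to submodular objectives. Section~\ref{sec:random} proves Theorem~\ref{thm:integral}. Section~\ref{sec:lower} proves Theorem~\ref{thm:main}(b) and can be read on its own.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The constant $c_p$.}
The function $c-1-\ln(pc)$ is negative at $c=1$, and it increases without bound for $c>1$. So $c_p$ is well defined, and
\begin{equation}\label{eq:below}
\gamma<1+\ln(p\gamma)\qquad\text{for all }1<\gamma<c_p .
\end{equation}
Since $2<1+\ln4$, we have $c_p>2$ for all $p\ge2$.

\paragraph{Incremental values.}
Let $f$ be a set function on an ordered ground set, and let $X_{<e}$ denote the members of $X$ that precede $e$. Following \cite{CGQ15}, the \emph{incremental value} of $e$ in $X$ is $\nu(f,X,e)=f(X_{<e}+e)-f(X_{<e})$.

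\begin{lemma}[\cite{CGQ15}]\label{lem:inc}
For every $X$ we have $\sum_{e\in X}\nu(f,X,e)=f(X)-f(\emptyset)$. If $f$ is submodular and $X\subseteq Y$, then $\nu(f,Y,e)\le\nu(f,X,e)$.
\end{lemma}
\begin{proof}
The sum telescopes. The inequality follows from $X_{<e}\subseteq Y_{<e}$.
\end{proof}

\paragraph{Ledgers and prices.}
A \emph{ledger} is a list of $k$ nonnegative numbers, which we order as $m^{(1)}\ge\dots\ge m^{(k)}$. Let $g$ be a nondecreasing function on the nonnegative integers with $g(0)=0$. For the set function $X\mapsto g(|X|)$, the $j$th entry has incremental value $g(j)-g(j-1)$. The \emph{price} of the ledger is
\[
\phi=\sum_{j=1}^k\bigl(g(j)-g(j-1)\bigr)\,m^{(j)} .
\]
For $\theta\ge0$, let $n(\theta)$ be the number of entries larger than $\theta$.

\begin{lemma}\label{lem:price}
The price has the following properties.
\begin{enumerate}
\item[(i)] $\phi=\int_0^\infty g(n(\theta))\,d\theta$.
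\item[(ii)] $\phi\ge\theta\,g(n(\theta))$ for every $\theta\ge0$.
\item[(iii)] Raising one entry from $m$ to $m'\ge m$ increases $\phi$ by
$\int_m^{m'}\bigl(g(n(\theta)+1)-g(n(\theta))\bigr)\,d\theta$, where $n$ refers to the ledger before the change.
\end{enumerate}
\end{lemma}
\begin{proof}
The entries larger than $\theta$ form a prefix, so by Lemma~\ref{lem:inc} their incremental values sum to $g(n(\theta))$. Integrating over $\theta$ gives (i). Part (ii) follows because $n$ is nonincreasing. For (iii), the change adds one to $n(\theta)$ exactly when $m\le\theta<m'$.
\end{proof}

\section{Priced Greedy}\label{sec:greedy}

The algorithm has a parameter $\lambda>0$ and a flag $\kappa\in\{0,1\}$. The flag is $0$ everywhere except in Section~\ref{sec:submod}. We require $R=(1+\lambda/b)^b$ to exceed $p$, and we set
\begin{equation}\label{eq:params}
A=\frac{\lambda+\kappa}{R-p},\qquad c=AR,\qquad\text{so that}\qquad pA+\lambda+\kappa=c .
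\end{equation}
Each vertex $v$ has a ledger of $b_v$ entries, all initially zero. Its price $\phi_v$ is computed with
\[
g_v(n)=\frac A\lambda\Bigl(\bigl(1+\lambda/b_v\bigr)^n-1\Bigr).
\]

\begin{center}
\fbox{\begin{minipage}{0.8\textwidth}
\alg{Priced-Greedy}$(\lambda,\kappa)$\\
$S\gets\emptyset$\\
for each arriving edge $e$\\
\hspace*{1.5em}if $w(e)>\sum_{v\in e}\phi_v$ then\\
\hspace*{3em}for each $v\in e$\\
\hspace*{4.5em}choose a smallest entry in the ledger of $v$\\
\hspace*{4.5em}if the edge that wrote this entry is in $S$, delete it from $S$\\
\hspace*{4.5em}overwrite the entry with $w(e)$\\
\hspace*{3em}$S\gets S+e$
\end{minipage}}
\end{center}

Every edge of $S$ owns an entry at each of its vertices, so $S$ is always a $b$-matching. Note that deleting an edge does not erase its entries at its other vertices.

\paragraph{Outline of the analysis.}
We first show that the gain from each exchange pays for the increase in prices that it causes. The final prices then give a dual solution that bounds the optimum.

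\paragraph{Some notation for the analysis.}
\begin{itemize}
\item $U$ is the set of edges that are ever accepted. The final solution is $\tilde S$, and the final prices are $\tilde\phi_v$.
\item For $e\in U$, the \emph{surplus} $s_e>0$ is $w(e)-\sum_{v\in e}\phi_v$, evaluated when $e$ arrives.
\item For $e\in U$, the \emph{gain} $\delta_e$ is the change in $w(S)$ caused by accepting $e$. Thus $\sum_{e\in U}\delta_e=w(\tilde S)$.
\end{itemize}

\subsection{Relating the prices to $w(\tilde S)$}

The definition of $g_v$ and the inequality $(1+\lambda/b_v)^{b_v}\ge R$ give
\begin{equation}\label{eq:g}
b_v\bigl(g_v(n+1)-g_v(n)\bigr)=A+\lambda g_v(n),\qquad A+\lambda g_v(b_v)\ge AR=c .
\end{equation}

\begin{lemma}\label{lem:step}
Prices never decrease. If accepting $e$ increases $\phi_v$ by $\Delta_v$ for each $v\in e$, then
\[
\sum_{v\in e}b_v\Delta_v+\lambda s_e+\kappa\,w(e)\le c\,\delta_e .
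\]
\end{lemma}
\begin{proof}
Write $w=w(e)$. Let $\phi_v$, $n_v$ and $\mu_v$ be the price, the counting function and the smallest entry of the ledger of $v$ just before $e$ arrives. We have $g_v(b_v)\ge\frac A\lambda(R-1)\ge\frac{R-1}{R-p}\ge1$. Hence $w>\phi_v\ge g_v(b_v)\mu_v\ge\mu_v$, so the overwritten entry increases, and so does the price.

For $\theta<\mu_v$ we have $n_v(\theta)=b_v$. By Lemma~\ref{lem:price} and \eqref{eq:g},
\begin{align*}
b_v\Delta_v
&=\int_0^{w}\bigl(A+\lambda g_v(n_v(\theta))\bigr)\,d\theta-\mu_v\bigl(A+\lambda g_v(b_v)\bigr)\\
&\le Aw+\lambda\phi_v-c\mu_v .
\end{align*}
We sum over the at most $p$ vertices of $e$ and use $\sum_{v\in e}\phi_v=w-s_e$. This gives
\[
\sum_{v\in e}b_v\Delta_v+\lambda s_e+\kappa w\le(pA+\lambda+\kappa)w-c\sum_{v\in e}\mu_v=c\Bigl(w-\sum_{v\in e}\mu_v\Bigr).
\]
The deleted edges weigh at most $\sum_{v\in e}\mu_v$ in total, so the right-hand side is at most $c\delta_e$.
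\end{proof}

Summing over $U$ gives the following.

\begin{lemma}\label{lem:total}
$\displaystyle\sum_vb_v\tilde\phi_v+\lambda\sum_{e\in U}s_e+\kappa\,w(U)\le c\,w(\tilde S)$.
\end{lemma}

\subsection{Upper bounding the optimum}

\begin{lemma}\label{lem:linear}
Let $\kappa=0$ and $\lambda\ge1$. Every $x\in[0,1]^E$ with $\sum_{e\ni v}x_e\le b_v$ for all $v$ satisfies
\[
\sum_ew(e)x_e\le\frac{\lambda R}{R-p}\,w(\tilde S).
\]
\end{lemma}
\begin{proof}
Prices never decrease. So a rejected edge has $w(e)\le\sum_{v\in e}\tilde\phi_v$, and an accepted edge has $w(e)\le s_e+\sum_{v\in e}\tilde\phi_v$. Therefore $\sum_ew(e)x_e\le\sum_vb_v\tilde\phi_v+\sum_{e\in U}s_e$. Now apply Lemma~\ref{lem:total}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $\lambda=c_p-1>1$, so that $e^\lambda=pc_p$. Then $R=pc_p-O(1/b)$, which exceeds $p$ for large $b$. The ratio in Lemma~\ref{lem:linear} is
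\[
\frac{(c_p-1)\,pc_p}{pc_p-p}+O(1/b)=c_p+O(1/b).
\]
For the fractional problem, give every vertex a large capacity $b$ and pass $b$ parallel copies of each arriving edge to \alg{Priced-Greedy}. Let $y_e$ be the number of copies of $e$ in $S$, divided by $b$. This is a valid fractional algorithm, and its weight is $w(\tilde S)/b$. Given any fractional matching $x$, assign the value $x_e$ to every copy of $e$. The resulting vector satisfies the hypothesis of Lemma~\ref{lem:linear} and has $b$ times the weight of $x$.
\end{proof}

\begin{remark}
For $b=1$ and $p=2$, the choice $\lambda=1+\sqrt2$ gives the ratio $3+2\sqrt2$ of \cite{McG05}.
\end{remark}

\subsection{A bound for submodular objectives}\label{sec:submod}

Suppose that the objective is a nonnegative monotone submodular function $f$ on $E$, given by a value oracle. Order the edges by arrival, and let $w(e)=\nu(f,U,e)$. This number can be computed when $e$ arrives. Measuring values against all previously accepted elements follows Chan et al.\ \cite{CHJKT17}.

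\begin{corollary}
With these weights, \alg{Priced-Greedy}$(\lambda,1)$ has ratio $(1+\lambda)R/(R-p)$.
\end{corollary}
\begin{proof}
Let $S^*$ be an optimal $b$-matching. Then
\begin{align*}
f(S^*)&\le f(U)+\sum_{e\in S^*\setminus U}w(e)&&\text{by monotonicity and submodularity,}\\
&\le f(\emptyset)+w(U)+\sum_vb_v\tilde\phi_v&&\text{by Lemma~\ref{lem:inc} and the rejection rule,}\\
&\le f(\emptyset)+c\,w(\tilde S)&&\text{by Lemma~\ref{lem:total}.}
\end{align*}
Since $\tilde S\subseteq U$, Lemma~\ref{lem:inc} gives $f(\tilde S)\ge f(\emptyset)+w(\tilde S)$. As $c\ge1$, the claim follows.
\end{proof}

For $b=1$ and $\lambda=2p-1$ this is the ratio $4p$ of \cite{CK15,CGQ15}. As $b\to\infty$, the best choice of $\lambda$ gives the root $c>2$ of $c=2+\ln(pc)$. For graphs this root is less than $4.106$. We do not claim that it is optimal.

\section{Randomized Priced Greedy}\label{sec:random}

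We now consider graphs with unit capacities. The algorithm maintains $N$ matchings $S_1,\dots,S_N$ deterministically. It draws an index $i$ uniformly at the start and plays $S_i$. The ledger of a vertex $v$ has one entry $m_{v,i}$ for each matching. This entry is the weight of the last edge at $v$ that was added to $S_i$, or zero if there is none.

Fix positive integers $h$ and $D$, and set
\[
N=2h+D,\qquad L=\frac ND,\qquad r=1+\frac1D,\qquad c=\frac L{1-r^{-h}},\qquad A=\frac c2\,r^{-h}.
\]
Then $2A+L=c$. All prices are computed with $g(n)=(Z(n)-A)/L$, where
\[
Z(n)=\begin{cases}Ar^n&\text{if }n\le h,\\[2pt]
\dfrac c2\Bigl(1+\dfrac{n-h}D\Bigr)&\text{if }n\ge h.\end{cases}
\]
The scaled incremental values are
\[
d(n):=N\bigl(g(n+1)-g(n)\bigr)=\min\{Z(n),\,c/2\}.
\]
Suppose that an edge $uv$ of weight $w$ is being processed. For $z\in\{u,v\}$ and $m\ge0$, define
\[
\cost_z(m)=cm+\int_m^{\max\{m,w\}}d(n_z(\theta))\,d\theta ,
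\]
where $n_z$ is the counting function of the current ledger of $z$. When $m\le w$ is an entry of that ledger, Lemma~\ref{lem:price}(iii) shows that the integral is $N$ times the increase in $\phi_z$ caused by raising the entry to $w$.

\begin{center}
\fbox{\begin{minipage}{0.8\textwidth}
\alg{Randomized-Priced-Greedy}$(h,D)$\\
$S_1,\dots,S_N\gets\emptyset$\\
for each arriving edge $e=uv$, of weight $w$\\
\hspace*{1.5em}while $\phi_u+\phi_v<w$\\
\hspace*{3em}choose $i$ minimizing $\cost_u(m_{u,i})+\cost_v(m_{v,i})$\\
\hspace*{3em}delete the edges of $S_i$ at $u$ and $v$, and add $e$ to $S_i$\\
\hspace*{3em}$m_{u,i}\gets w$, \ $m_{v,i}\gets w$
\end{minipage}}
\end{center}

\paragraph{Outline of the analysis.}
We show that while an edge outweighs its price, some matching can take it at a cost below $cw$. The ledgers at $u$ and $v$ may be aligned in any way, so we first bound the cost at a single vertex for an entry of random rank. We then pair the ranks at the two ends.

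\paragraph{Some notation for the analysis.}
\begin{itemize}
\item $m_z^{(j)}$ is the $j$th largest entry in the ledger of $z$.
\item $j$ is a uniformly random element of $\{h+1,\dots,h+D\}$. Note that $N+1-j$ has the same distribution.
\item $q(n)=\Pr[j\le n]$. For $n\le h$ we have $q(n)=0$. For $n\ge h$ we have
\begin{equation}\label{eq:q}
q(n)\le\frac{n-h}D=\frac{2Z(n)}c-1 .
\end{equation}
\end{itemize}

\subsection{Upper bounding the cost at one vertex}

\begin{lemma}\label{lem:one}
If $\phi_z<w$, then $\E\bigl[\cost_z(m_z^{(j)})\bigr]\le Aw+L\phi_z$.
\end{lemma}
\begin{proof}
We have $m_z^{(j)}>\theta$ if and only if $j\le n_z(\theta)$. Writing $n=n_z(\theta)$, we get
\[
\E\bigl[\cost_z(m_z^{(j)})\bigr]=\int_0^w\Bigl(c\,q(n)+(1-q(n))\,d(n)\Bigr)d\theta+\int_w^\infty c\,q(n)\,d\theta .
\]
We claim that the first integrand is at most $Z(n)=A+Lg(n)$. If $n\le h$, it equals $d(n)=Z(n)$. If $n>h$, it equals $\frac c2(1+q(n))$, and \eqref{eq:q} applies.

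We claim that the second integrand is at most $Lg(n)$. This is clear if $n\le h$, so let $n>h$. Since $\theta\ge w>\phi_z$, Lemma~\ref{lem:price}(ii) gives $g(n)<1$. Hence $Z(n)<A+L=c-A$, and by \eqref{eq:q},
\[
c\,q(n)\le2Z(n)-c<Z(n)-A=Lg(n).
\]
The lemma follows from the two claims and Lemma~\ref{lem:price}(i).
\end{proof}

\subsection{Finding a cheap matching}

\begin{lemma}\label{lem:cheap}
If $\phi_u+\phi_v<w$, then $\cost_u(m_{u,i})+\cost_v(m_{v,i})<cw$ for some $i$.
\end{lemma}
\begin{proof}
Fix a value of $j$. At most $j-1$ indices $i$ have $m_{u,i}>m_u^{(j)}$, and at most $N-j$ indices have $m_{v,i}>m_v^{(N+1-j)}$. So some index satisfies neither inequality. The functions $\cost_z$ are nondecreasing, because $d\le c$. Hence
\[
\min_i\bigl(\cost_u(m_{u,i})+\cost_v(m_{v,i})\bigr)\le\cost_u\bigl(m_u^{(j)}\bigr)+\cost_v\bigl(m_v^{(N+1-j)}\bigr).
\]
We take expectations over $j$ and apply Lemma~\ref{lem:one} at both ends. The result is at most $2Aw+L(\phi_u+\phi_v)<(2A+L)w=cw$.
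\end{proof}

\subsection{Overall analysis}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Consider one iteration of the while loop, and let $i$ be the index chosen. Lemma~\ref{lem:cheap} implies $m_{u,i}+m_{v,i}<w$. So entries, and hence prices, never decrease. It also follows that no index is chosen twice for the same edge, so the loop stops after at most $N$ iterations.

If the two prices rise by $\Delta_u$ and $\Delta_v$ in this iteration, then Lemma~\ref{lem:cheap} states that
\[
N(\Delta_u+\Delta_v)<c\,(w-m_{u,i}-m_{v,i}).
\]
The right-hand side is at most $c$ times the increase in $w(S_i)$. Summing over all iterations, the final prices and matchings satisfy
\[
\sum_v\tilde\phi_v\le\frac cN\sum_{i=1}^Nw(S_i).
\]
Every edge $uv$ has weight at most $\tilde\phi_u+\tilde\phi_v$, so $\OPT\le\sum_v\tilde\phi_v$. The algorithm is therefore $c$-competitive.

Take $D=700$ and $h=600$. Then $r^h>2.354$, and
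\[
c<\frac{19}7\cdot\frac{2.354}{1.354}<4.72 .\qedhere
\]
\end{proof}

\begin{remark}
As $D$ grows, the best ratio tends to $\min_{s>0}(1+2s)/(1-e^{-s})=4.715\ldots$. For fixed $h$ and $D$, each edge is processed with a constant number of arithmetic operations.
\end{remark}

\section{A Lower Bound via Balanced Walks}\label{sec:lower}

Fix $p\ge2$, a uniform capacity $b\ge1$, and $\gamma\in(1,c_p)$. For the fractional problem take $b=1$. We construct a random input, independent of the algorithm, on which the ratio $\E[\OPT]/\E[\ALG]$ is at least $\gamma-o(1)$.

\paragraph{Outline of the analysis.}
Each vertex performs a random walk that starts at $1$ and is absorbed at $0$. Whenever the walk reaches a new maximum $m$, the vertex receives edges of weight about $\gamma pm$. A rare set of edges joins vertices with identical walks, and it earns about $\gamma$ times the final maximum of each vertex. On a typical edge, the positions of the $p$ walks have a constant sum until only one walk survives. We charge the algorithm at most one unit at a vertex for each new maximum, and show that these charges cover the expected weight it keeps. So the algorithm earns at most about the final maximum of each vertex.

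\paragraph{Parameters.}
For a positive integer $m$, let $H_m=\lceil\gamma pm\rceil$ and
\[
\rho_m=\frac{H_m-pm}{pm\sum_{i=m+1}^{H_m}1/i}>0 .
\]
As $m\to\infty$, $\rho_m$ tends to $(\gamma-1)/\ln(p\gamma)$, which is less than $1$ by \eqref{eq:below}. Fix $m_0\ge2$ such that $\rho_m\le1$ for all $m\ge m_0$. Let $K\ge m_0$ be a large integer, and let $H^*=H_K$.

Consider a walk that starts at $1$, takes independent uniform steps in $\{-1,0,1\}$, and is absorbed at $0$. It is absorbed with probability one. By the gambler's ruin formula, it reaches $\ell\ge1$ with probability $1/\ell$. Let $\epsilon_T$ be the probability that it is still positive after $T$ steps. Choose integers $T\ge2$ and $C$ with
\begin{equation}\label{eq:TC}
(H^*+K^2)\,\epsilon_T\le1,\qquad C\ge H^*T .
\end{equation}

\subsection{The instance}

\paragraph{Histories and labels.}
A \emph{history} is a sequence of at most $T$ pairs $(j,\sigma)\in[C]\times\{-1,0,1\}$. We call $j$ the \emph{index} of the pair. A history of length $T$ is \emph{full}. A \emph{label} $x$ assigns a permutation $x(\alpha,j)$ of $\{-1,0,1\}$ to every non-full history $\alpha$ and every $j\in[C]$.

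The \emph{position} of $x$ at the empty history is $X(x,\emptyset)=1$. If $\alpha'$ is obtained by appending $(j,\sigma)$ to $\alpha$, then
\[
X(x,\alpha')=\begin{cases}X(x,\alpha)+x(\alpha,j)(\sigma)&\text{if }X(x,\alpha)>0,\\0&\text{otherwise.}\end{cases}
\]
The only randomness in the input is a uniformly random full history $J$, the \emph{secret}. Write $J_{\le t}$ for its prefix of length $t$. For every fixed label $x$, the sequence $X(x,J_{\le t})$ is the walk described above: given $J_{\le t}$, the next step of an unabsorbed walk is uniform in $\{-1,0,1\}$.

\paragraph{Balanced tuples.}
For every $I\subseteq[p]$, fix permutations $\tau_{I,1},\dots,\tau_{I,p}$ of $\{-1,0,1\}$ such that, whenever $|I|\ge2$,
\begin{equation}\label{eq:balance}
\sum_{i\in I}\tau_{I,i}(\sigma)=0\qquad\text{for all }\sigma .
\end{equation}
To obtain them, split $I$ into pairs and at most one triple. Give each pair the identity and negation, and give the triple the three cyclic shifts. All remaining permutations are the identity.

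Let $P$ be a full history. Call $(\alpha,j)$ \emph{planted} if $\alpha$ is a proper prefix of $P$ and $j$ is the index of the next pair of $P$. For a label $x$, we define labels $x_1^P,\dots,x_p^P$ by induction on the length of $\alpha$:
\[
x_i^P(\alpha,j)=\begin{cases}x(\alpha,j)&\text{if $(\alpha,j)$ is planted,}\\
\tau_{I(\alpha),i}\circ x(\alpha,j)&\text{otherwise,}\end{cases}
\qquad I(\alpha)=\{i':X(x_{i'}^P,\alpha)>0\}.
\]
The set $I(\alpha)$ depends only on values at histories shorter than $\alpha$, so the definition is sound.

\begin{lemma}\label{lem:tuple}
Fix a full history $P$.
\begin{enumerate}
\item[(i)] For each $i$, the map $x\mapsto x_i^P$ is a bijection on labels.
\item[(ii)] At every prefix of $P$, each $x_i^P$ has the same position as $x$.
\item[(iii)] If $(\alpha,j)$ is not planted and $|I(\alpha)|\ge2$, then appending $(j,\sigma)$ to $\alpha$ does not change the sum of the positions of $x_1^P,\dots,x_p^P$.
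\end{enumerate}
\end{lemma}
\begin{proof}
We can recover $x$ from $x_i^P$ in order of increasing length. Indeed, the values of $x$ at shorter histories determine $I(\alpha)$, and $\tau_{I(\alpha),i}$ is invertible. This proves (i). Part (ii) holds because only planted values are read along $P$. Part (iii) is \eqref{eq:balance}.
\end{proof}

\paragraph{Vertices and edges.}
Let $Q=bT(3C)^T$, and fix a bijection $\eta$ from the triples $(s,P,k)$ to $\mathbb{Z}_Q$, where $s\in[T]$, $P$ is a full history, and $k\in[b]$. The vertices are all triples $(i,x,z)$ with $i\in[p]$, $x$ a label, and $z\in\mathbb{Z}_Q$. The coordinate $z$ serves only to avoid parallel edges. Define
\[
e(s,P,k,x,z)=\{(1,x_1^P,z)\}\cup\{(i,\,x_i^P,\,z+\eta(s,P,k)):2\le i\le p\}.
\]
This set determines $z$ and $\eta(s,P,k)$, and then it determines $x$ by Lemma~\ref{lem:tuple}(i). So different parameters give different edges, and the hypergraph is simple, $p$-uniform and $p$-partite.

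The edges arrive in rounds $s=1,\dots,T-1$. In round $s$ we present, in a fixed order, all edges $e(s,P,k,x,z)$ such that
\begin{itemize}
\item $P$ extends $J_{\le s}$, and
\item the walk of $x$ along $J_{\le s}$ reaches a new maximum $m\in[m_0,K]$ at step $s$.
\end{itemize}
Such an edge has weight $H_m$. Rounds $1,\dots,s$ depend on the secret only through $J_{\le s}$.

\subsection{Lower bounding the optimum}

\begin{lemma}\label{lem:opt}
$\displaystyle\E[\OPT]\ge b\,|V|\,\gamma\Bigl(\ln\frac{K+2}{m_0+1}-1\Bigr)$.
\end{lemma}
\begin{proof}
Consider a label $x$ whose walk along $J$ is absorbed by step $T$ and has maximum $m\in[m_0,K]$. This maximum is first reached at a step $s(x)\in\{1,\dots,T-1\}$. So the $bQ$ edges $e(s(x),J,k,x,z)$ are presented, each with weight at least $\gamma pm$.

Take these edges for all such labels $x$. By Lemma~\ref{lem:tuple}(i), a vertex determines $x$, and then it lies in at most one chosen edge for each $k$. So the chosen edges form a $b$-matching.

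A fixed label qualifies with maximum $m$ with probability at least $\frac1m-\frac1{m+1}-\epsilon_T$. There are $|V|/(pQ)$ labels. Hence
\[
\E[\OPT]\ge b\,|V|\,\gamma\sum_{m=m_0}^K\Bigl(\frac1{m+1}-m\epsilon_T\Bigr),
\]
and the lemma follows from \eqref{eq:TC}.
\end{proof}

\subsection{Upper bounding the algorithm}

\paragraph{Some notation for the analysis.}
\begin{itemize}
\item $\mathcal F_t$ is generated by $J_{\le t}$ and all of the algorithm's random bits.
\item $y_e^t$ is $1/b$ if the algorithm holds $e$ at the end of round $t$, and is $0$ otherwise. For a fractional algorithm it is the value of $e$ at that time. We put $y^0=0$ and $y^T=y^{T-1}$. Then $y^t$ is $\mathcal F_t$-measurable, $\sum_{e\ni v}y_e^t\le1$, and $\ALG=b\sum_ew(e)y_e^T$.
\item For a vertex $v$ with label $x$, let $X_v^t=X(x,J_{\le t})$ and $M_v^t=\max_{t'\le t}X_v^{t'}$.
\item The \emph{charge} $\Pi_v^t$ is $\min\{1,H^*/(\ell-1)\}$ if $v$ reaches a new maximum $\ell$ at step $t\ge1$, and is $0$ otherwise.
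\end{itemize}

Since a walk reaches $\ell$ with probability at most $1/\ell$,
\begin{equation}\label{eq:charge}
\E\Bigl[\sum_{t=1}^T\Pi_v^t\Bigr]\le\sum_{\ell=2}^{H^*}\frac1\ell+\sum_{\ell>H^*}\frac{H^*}{\ell(\ell-1)}\le\ln H^*+1 .
\end{equation}

Fix an edge $e=e(s,P,k,x,z)$ that can be presented, with maximum $m$ and weight $H=H_m$. It is presented exactly when $J_{\le s}=P_{\le s}$. This event lies in $\mathcal F_s$, and we condition on it in the next lemma. By Lemma~\ref{lem:tuple}(ii), every $v\in e$ then has $X_v^s=M_v^s=m$. Call $e$ \emph{typical} if the $(s+1)$st pairs of $J$ and $P$ have different indices. Given $\mathcal F_s$, this fails with probability $1/C$.

For $\ell\ge m$ and $s\le t\le T$, define
\[
\omega(\ell)=\begin{cases}1+\rho_m\sum_{i=\ell+1}^H1/i&\text{if }\ell\le H,\\ H/\ell&\text{if }\ell\ge H,\end{cases}
\qquad
\Psi^t=H-\sum_{v\in e}X_v^t\,\omega(M_v^t).
\]
One can think of $\Psi^t$ as a bound on what it is worth to hold $e$ at time $t$, net of future charges. It is a discrete form of the Az\'ema--Yor martingale \cite{AY79}.

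\begin{lemma}\label{lem:potential}
The potential has the following properties.
\begin{enumerate}
\item[(i)] $\Psi^s=0$, and $0\le X_v^t\,\omega(M_v^t)\le H$ for all $v\in e$ and $t\ge s$.
\item[(ii)] If $e$ is typical, then $\Psi^t\ge0$ for all $t\ge s$.
\item[(iii)] $\E[\Psi^t-\Psi^{t-1}\mid\mathcal F_{t-1}]\le\sum_{v\in e}\E[\Pi_v^t\mid\mathcal F_{t-1}]$ for all $t>s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The definition of $\rho_m$ gives $pm\,\omega(m)=H$, so $\Psi^s=0$. For $\ell\le H$ we have
\[
\ell\,\omega(\ell)\le\ell+\sum_{i=\ell+1}^H\frac\ell i\le H ,
\]
because $\rho_m\le1$. For $\ell\ge H$ we have $\ell\,\omega(\ell)=H$. The bound follows since $X_v^t\le M_v^t$.

(ii) If at most one vertex of $e$ has a positive position at time $t$, then (i) gives $\Psi^t\ge0$. Otherwise at least two positions were positive at every time from $s$ to $t$. Since $e$ is typical, none of the steps after time $s$ is planted. By Lemma~\ref{lem:tuple}(iii), the positions still sum to $pm$. The function $\omega$ is nonincreasing and $M_v^t\ge m$, so $\Psi^t\ge H-pm\,\omega(m)=0$.

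(iii) Let $v\in e$. If $v$ reaches no new maximum at step $t$, then $X_v^t\omega(M_v^t)=X_v^t\omega(M_v^{t-1})$. If it reaches a new maximum $\ell$, then
\[
X_v^t\,\omega(M_v^t)=X_v^t\,\omega(M_v^{t-1})-\ell\bigl(\omega(\ell-1)-\omega(\ell)\bigr).
\]
The subtracted term is $\rho_m$ if $\ell\le H$, and it is $H/(\ell-1)$ if $\ell>H$. In both cases it is at most $\Pi_v^t$. So we always have
\[
X_v^t\,\omega(M_v^t)\ge X_v^t\,\omega(M_v^{t-1})-\Pi_v^t .
\]
Now use $\E[X_v^t\mid\mathcal F_{t-1}]=X_v^{t-1}$ and sum over $v\in e$.
\end{proof}

\begin{lemma}\label{lem:edge}
Every edge $e$ that can be presented in round $s$ satisfies
\[
\E\bigl[w(e)y_e^T\bigr]\le
\E\Bigl[\sum_{t=s+1}^Ty_e^{t-1}\sum_{v\in e}\Pi_v^t\Bigr]
+H^*\,\E\Bigl[y_e^T\sum_{v\in e}\mathbf 1[X_v^T>0]\Bigr]
+\frac{pH^*}C\,\E[y_e^s].
\]
\end{lemma}
\begin{proof}
If $e$ is not presented, then $y_e^t=0$ for all $t$. So we may condition on $e$ being presented. By Lemma~\ref{lem:potential}(i),
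\[
w(e)y_e^T\le y_e^T\Psi^T+H^*y_e^T\sum_{v\in e}\mathbf 1[X_v^T>0].
\]
Since $\Psi^s=0$, summation by parts gives
\[
y_e^T\Psi^T=\sum_{t=s+1}^Ty_e^{t-1}\bigl(\Psi^t-\Psi^{t-1}\bigr)-\sum_{t=s+1}^T\bigl(y_e^{t-1}-y_e^t\bigr)\Psi^t .
\]
The value $y_e^{t-1}$ is nonnegative and $\mathcal F_{t-1}$-measurable. So by Lemma~\ref{lem:potential}(iii), the expectation of the first sum is at most the first term in the statement.

In the second sum, the coefficients $y_e^{t-1}-y_e^t$ are nonnegative, because discarded edges never return. They add up to at most $y_e^s$. If $e$ is typical, this sum is nonnegative by Lemma~\ref{lem:potential}(ii). Otherwise it is at least $-pH^*y_e^s$, by Lemma~\ref{lem:potential}(i). The latter case has probability $1/C$ given $\mathcal F_s$, which yields the last term in the statement.
\end{proof}

\begin{lemma}\label{lem:alg}
$\E[\ALG]\le b\,|V|\,(\ln H^*+3)$.
\end{lemma}
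\begin{proof}
We sum Lemma~\ref{lem:edge} over all edges and use $\sum_{e\ni v}y_e^t\le1$. By \eqref{eq:charge}, the first terms add up to at most $|V|(\ln H^*+1)$. The second terms add up to at most $|V|H^*\epsilon_T$. In each round $s$ we have $\sum_ey_e^s\le|V|/p$, so the third terms add up to at most $|V|H^*T/C$. By \eqref{eq:TC}, each of the last two quantities is at most $|V|$.
\end{proof}

\subsection{Overall analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that an algorithm is $c$-competitive on every input. Averaging over the secret gives $c\,\E[\ALG]\ge\E[\OPT]$. Since $H^*\le\gamma pK+1$, Lemmas~\ref{lem:opt} and~\ref{lem:alg} imply
\[
c\ge\gamma\cdot\frac{\ln\frac{K+2}{m_0+1}-1}{\ln(\gamma pK+1)+3}.
\]
The number $m_0$ does not depend on $K$, so letting $K\to\infty$ gives $c\ge\gamma$. This holds for every $\gamma\in(1,c_p)$, and therefore $c\ge c_p$.
\end{proof}

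\begin{thebibliography}{CHJKT17}
\small

\bibitem[AJX26a]{AJX26a}
S.~Assadi, M.~Jiang, and M.~Xiang.
Semi-streaming matching in a single pass I: A new framework for lower bounds via blueprints.
arXiv:2607.14644, 2026.

\bibitem[AJX26b]{AJX26b}
S.~Assadi, M.~Jiang, and M.~Xiang.
Semi-streaming matching in a single pass II: Greedy is optimal.
arXiv:2607.14656, 2026.

\bibitem[AY79]{AY79}
J.~Az\'ema and M.~Yor.
Une solution simple au probl\`eme de Skorokhod.
In \emph{S\'eminaire de Probabilit\'es XIII}, 1979.

\bibitem[Bad11]{Bad11}
A.~Badanidiyuru Varadaraja.
Buyback problem: Approximate matroid intersection with cancellation costs.
In \emph{ICALP}, 2011.

\bibitem[BK09]{BK09}
A.~Badanidiyuru Varadaraja and R.~Kleinberg.
Randomized online algorithms for the buyback problem.
In \emph{WINE}, 2009.

\bibitem[BST19]{BST19}
N.~Buchbinder, D.~Segev, and Y.~Tkach.
Online algorithms for maximum cardinality matching with edge arrivals.
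\emph{Algorithmica}, 81, 2019.

\bibitem[CGQ15]{CGQ15}
C.~Chekuri, S.~Gupta, and K.~Quanrud.
Streaming algorithms for submodular function maximization.
In \emph{ICALP}, 2015. arXiv:1504.08024.

\bibitem[CHJKT17]{CHJKT17}
T-H.~H. Chan, Z.~Huang, S.~H.-C. Jiang, N.~Kang, and Z.~G. Tang.
Online submodular maximization with free disposal: Randomization beats $1/4$ for partition matroids.
In \emph{SODA}, 2017.

\bibitem[CK15]{CK15}
A.~Chakrabarti and S.~Kale.
Submodular maximization meets streaming: Matchings, matroids, and more.
\emph{Mathematical Programming}, 154, 2015.

\bibitem[CTV15]{CTV15}
A.~Chiplunkar, S.~Tirodkar, and S.~Vishwanathan.
On randomized algorithms for matching in the online preemptive model.
In \emph{ESA}, 2015.

\bibitem[DHK$^+$13]{DHKMY13}
N.~R. Devanur, Z.~Huang, N.~Korula, V.~Mirrokni, and Q.~Yan.
Whole-page optimization and submodular welfare maximization with online bidders.
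In \emph{EC}, 2013.

\bibitem[EFN23]{EFN23}
F.~Ekbatani, Y.~Feng, and R.~Niazadeh.
Online resource allocation with buyback: Optimal algorithms via primal-dual.
In \emph{EC}, 2023.

\bibitem[ELSW13]{ELSW13}
L.~Epstein, A.~Levin, D.~Segev, and O.~Weimann.
Improved bounds for online preemptive matching.
In \emph{STACS}, 2013.

\bibitem[FKM$^+$05]{FKMSZ05}
J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri, and J.~Zhang.
On graph problems in a semi-streaming model.
\emph{Theoretical Computer Science}, 348, 2005.

\bibitem[FKM$^+$09]{FKMMP09}
J.~Feldman, N.~Korula, V.~Mirrokni, S.~Muthukrishnan, and M.~P\'al.
Online ad assignment with free disposal.
In \emph{WINE}, 2009.

\bibitem[GKM$^+$19]{GKMSW19}
B.~Gamlath, M.~Kapralov, A.~Maggiori, O.~Svensson, and D.~Wajc.
Online matching with general arrivals.
In \emph{FOCS}, 2019.

\bibitem[McG05]{McG05}
A.~McGregor.
Finding graph matchings in data streams.
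In \emph{APPROX}, 2005.

\bibitem[PS17]{PS17}
A.~Paz and G.~Schwartzman.
A $(2+\epsilon)$-approximation for maximum weight matching in the semi-streaming model.
In \emph{SODA}, 2017.

\bibitem[TU24]{TU24}
T.~Tr\"obst and R.~Udwani.
Almost tight bounds for online hypergraph matching.
\emph{Operations Research Letters}, 2024.

\end{thebibliography}

\end{document}
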